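\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ends}{\operatorname{Ends}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pf}{\medskip\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{{\Large Symmetric products of surfaces at infinity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symmetric products $SP^n(M)$ of an arbitrary open surface $M$, orientable or not, of finite or infinite type, outside large compact sets. We compute the end cohomology of $SP^n(M)$ with coefficients in every complex local system of rank one, extending a theorem of Blagojevi\'c, Gruji\'c and \v Zivaljevi\'c on punctured Riemann surfaces, and we relate its cup products to the space of ends of $M$. As an application we prove that, for every $n\geq 2$, the {\em homotopy type at infinity} of $SP^n(M)$ determines $M$ up to homeomorphism. In particular, surfaces with properly homotopy equivalent symmetric products are homeomorphic. This settles the reconstruction problem of those authors for all surfaces, including the case of infinite type left open by Chernykh and Gugnin.
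\end{abstract}

\section{End cohomology of symmetric products}

The symmetric product $SP^n(M)=M^n/S_n$ of a surface is a manifold of dimension $2n$, whose points are the divisors $x_1+\ldots+x_n$. Its homotopy type says little about $M$, since every open surface is homotopy equivalent to a wedge of circles. Motivated by the theory of commutative $(m+k,m)$-groups, Blagojevi\'c, Gruji\'c and \v Zivaljevi\'c \cite{BGZ1} \cite{BGZ2} asked (A) how much of $M$ can be read off from the topology of $SP^n(M)$, and (B) whether non-homeomorphic surfaces can have homeomorphic symmetric products. In \cite{BGZ2} they computed the rational end cohomology of $SP^n(M_{g,k})$, where $M_{g,k}$ is the orientable surface of genus $g$ with $k$ punctures. It distinguishes $M_{g,k}$ from the other such surfaces of the same homotopy type, provided $2g\geq n$.

Gugnin \cite{Gug16} \cite{Gug24} removed the restriction $2g\geq n$, for homeomorphisms of symmetric products, by means of the second Stiefel--Whitney class. Recently Chernykh and Gugnin \cite{CG} extended this to all surfaces of finite type and asked whether it remains true in infinite type. Characteristic classes cannot decide this. If $M$ is a plane domain of infinite type, then $SP^n(M)$ is an open subset of $\C^n$, and its homotopy type does not depend on $M$.

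\medskip
In this paper we compute the end cohomology of $SP^n(M)$ for all open surfaces and all complex local systems of rank one (Theorems~\ref{thm:end} and \ref{thm:ann}). The main application, Theorem~\ref{thm:main}, is that {\em for every $n\geq2$, an open surface $M$ is determined up to homeomorphism by the homotopy type at infinity of $SP^n(M)$}. There is no condition on the genus, the orientability or the ends. Even in finite type the hypothesis is weaker than that of \cite{Gug16} \cite{CG}, and the theorem contains Conjecture~3 of \cite{Gug16}.

The main new tool is Theorem~\ref{thm:ann}, which expresses inclusions between closed sets of ends of $M$ by the vanishing of cup products. The additive computation follows the method of Macdonald \cite{Mac}, see \cite{MS} for twisted coefficients. The idea of recovering the ends of a surface from the first homology of their neighborhoods appears in the work of Fanoni, Hensel and Vlamis \cite{FHV} on mapping class groups. For $n=2$ we imitate the rigidity of graph manifolds \cite{Wal}. Graphs of groups and rank one local systems were used for the related boundary manifolds of line arrangements by Cohen and Suciu \cite{CS}. The use of a characteristic class of degree two in finite type is Gugnin's idea.

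\subsection{Ends of surfaces and supports}

\noindent{\bf Conventions:} Surfaces are connected, second countable and without boundary, and {\em open} means non-compact. A surface has {\em finite type} if $H_1(M)=H_1(M;\Z)$ is finitely generated. We identify $H^1(M;A)$ with ${\rm Hom}(H_1(M),A)$ and denote the orientation character by $w=w_M$. Its values are taken in $\{\pm1\}\subset\C^*$ or in $\F$, according to the context.

\medskip
An open surface $M$ has an exhaustion by compact connected subsurfaces $C_1\subset C_2\subset\ldots$ such that each component $U$ of $M\setminus C_m$ has non-compact closure and is bounded by one circle $\partial U$, see \cite{Ric}. We call these components the {\em regions} of level $m$. In finite type we take all regions to be annuli. In infinite type the Euler characteristic $\chi(C_m)$ tends to $-\infty$.

The space $\Ends(M)$ is the inverse limit of the finite sets of regions of level $m$. It is compact, and the sets $U^*$ of ends lying in a region $U$ form a base of closed and open sets. An end is {\em planar} or {\em orientable} if it lies in a region with this property. Let $\widehat C_m$ be the closed surface obtained by collapsing the closure of each region of level $m$ to a point. By the Mayer--Vietoris sequence, $H^1(\widehat C_m;A)$ is the subgroup of $H^1(M;A)$ of classes vanishing on all these regions.

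\begin{defin}
The {\em support} of $\lambda\in H^1(M;A)$ is the closed set $\supp\lambda$ of those ends $e$ such that $\lambda$ is non-trivial on every region containing $e$. For $S\subset\Ends(M)$ let $A_S=\{\lambda\in H^1(M;\C)\mid\supp\lambda\subset S\}$.
\end{defin}

Thus $\supp w$ is the set of non-orientable ends. By compactness,
\begin{equation}\label{eq:supp}
U^*\cap\supp\lambda=\emptyset\iff\lambda\text{ vanishes on }U\setminus C_m\text{ for large }m .
\end{equation}
In particular $A_\emptyset=\bigcup_m H^1(\widehat C_m;\C)$.

Given a family $\mathcal U$ of regions, let $B\subset H_1(M)$ be generated by the loops in its members. The space $(H_1(M)/B)\otimes\Q$ has countable dimension, so it embeds in $\R$. This gives a {\em generic class} $\nu_{\mathcal U}\in H^1(M;\R)$. It vanishes on the members of $\mathcal U$, and its kernel lies in the kernel of every complex class that vanishes on them.

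\begin{lem}\label{lem:supp}
\begin{itemize}
\item[{\rm(a)}] For ends $e\neq e'$ there is a class $\lambda_{ee'}\in H^1(M;\Z)$ which vanishes on each region containing neither of them, and is odd on $\partial U$ if $U$ contains exactly one.
\item[{\rm(b)}] The space $A_{\{e\}}/A_\emptyset$ has infinite dimension if the end $e$ is non-planar, and dimension at most one otherwise.
\item[{\rm(c)}] Each closed set $S\subset\Ends(M)$ with at least two points is the support of a real class.
\end{itemize}
\end{lem}

\pf (a) Join $e$ to $e'$ by a proper line missing all regions that contain neither, co-orient it, and take intersection numbers with it.

(b) If $e$ is non-planar, there are mutually disjoint pairs of closed curves $(a_j,b_j)$ converging to $e$, with $a_j$ simple and two-sided and $b_j$ crossing $a_j$ once. Let $a_j^*$ be the class given by intersection with $a_j$. Every series $\sum t_ja_j^*$ defines an element of $A_{\{e\}}$, with value $\pm t_j$ on $b_j$. It lies in $A_\emptyset$ only if almost all $t_j$ vanish.

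Now let $U$ be a planar region containing $e$, and let $\lambda\in A_{\{e\}}$ vanish on $\partial U$. It suffices to show that $\lambda$ vanishes on $U$. The boundary of a region $U'\subset U$ is homologous to the sum of the boundaries of its subregions of any fixed level. If $e\notin U'^*$, then $\lambda(\partial U')=0$ by (\ref{eq:supp}). The same relation for $U$ gives $\lambda(\partial U')=0$ if $e\in U'^*$. These circles generate $H_1(U)$.

(c) Let $\mathcal U$ consist of all regions with $U^*\cap S=\emptyset$. Then $\supp\nu_{\mathcal U}\subset S$, and comparison with $\lambda_{ee'}$ for $e,e'\in S$ gives equality. \epf

\subsection{End cohomology with local coefficients}

For a manifold $Y$ with a local system $L$, the {\em end cohomology} is $E^*(Y;L)=\operatorname{colim}_KH^*(Y\setminus K;L)$, where $K$ runs over the compact subsets. There is an exact sequence
\begin{equation}\label{eq:les}
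\ldots\to H^p_c(Y;L)\to H^p(Y;L)\to E^p(Y;L)\stackrel{\delta}{\to}H^{p+1}_c(Y;L)\to\ldots
\end{equation}

Let $M$ be open, $n\geq2$ and $X=SP^n(M)$. We identify $H_1(X)$ with $H_1(M)$, see Section~\ref{sec:app}. A character $\rho\in H^1(M;\C^*)$ then defines local systems of rank one on $M$ and on $X$, both denoted by $\rho$. Let
\[
\varphi:V=H^1_c(M;\rho)\longrightarrow W=H^1(M;\rho)
\]
be the natural map and $r(\rho)\leq\infty$ its rank. The space $W$ is dual to $H_1(M;\rho^{-1})$. We write $\widehat\Lambda^pW$ for the space of all alternating $p$-linear forms on $H_1(M;\rho^{-1})$. It contains $\Lambda^pW$, with equality in finite type.

\begin{theo}\label{thm:end}
For every open surface $M$, every $n\geq2$ and every $\rho$,
\[
E^p(X;\rho)\cong\left\{\begin{array}{ll}
{[\widehat\Lambda^pW]}_{\rho=1}, & p\leq n-2\\[2pt]
{[\widehat\Lambda^{n-1}W]}_{\rho=1}\oplus(\Ker\varphi\wedge\Lambda^{n-1}V), & p=n-1\\[2pt]
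{[\Lambda^{n-1}V]}_{\rho=w}\oplus\widehat\Lambda^nW/\Lambda^n(\varphi V), & p=n\\[2pt]
{[\Lambda^{2n-1-p}V]}_{\rho=w}, & p\geq n+1,
\end{array}\right.
\]
where a term in brackets is present only if the indicated condition holds.
\end{theo}

\pf The orbit map $M^n\to X$ is proper, and it pulls $\rho$ back to the external tensor power $\rho^{\boxtimes n}$. The group $S_n$ acts on this system by permuting the factors, as one checks at a point of the diagonal. Since we work over $\C$, the sequence (\ref{eq:les}) for $X$ is the $S_n$-invariant part of the sequence for $M^n$.

We have $H^0_c(M;\rho)=0=H^2(M;\rho)$. The group $H^0(M;\rho)$ is $\C$ for $\rho=1$ and zero otherwise. By duality, $H^2_c(M;\rho)$ is $\C$ for $\rho=w$ and zero otherwise. Apply the K\"unneth formula to homology and to cohomology with compact supports, and take invariants. This gives
\[
H^p(X;\rho)=\widehat\Lambda^pW,\qquad H_c^{2n-p}(X;\rho)=\Lambda^pV
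\]
for $p=n$. For $p<n$ the first formula holds if $\rho=1$ and the second if $\rho=w$. All other groups vanish. Hence $H^*_c\to H^*$ can be non-zero only in degree $n$, where it is $\Lambda^n\varphi$. Its kernel is $\Ker\varphi\wedge\Lambda^{n-1}V$ and its image is $\Lambda^n(\varphi V)$. \epf

For $M=M_{g,k}$ and $\rho=1$ we have $\dim V=\dim W=2g+k-1$ and $r(\rho)=2g$. Both middle groups then have dimension $\binom{2g+k}{n}-\binom{2g}{n}$, and we recover the theorem of \cite[Section~2.2]{BGZ2}.

\subsection{Annihilators and supports}

Cup product with $\lambda\in H^1(M;\C)=H^1(X;\C)$ maps $E^{n-1}(X;\rho)$ to $E^n(X;\rho)$. We say that $\lambda$ {\em annihilates} $\rho$ if this map is zero.

\begin{theo}\label{thm:ann}
Let $\rho\neq1,w$. If $r(\rho)<n-1$, every class $\lambda$ annihilates $\rho$. If $r(\rho)\geq n-1$, then $\lambda$ annihilates $\rho$ if and only if $\supp\lambda\subset\supp\rho$.
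\end{theo}

\pf Since $\rho\neq1,w$, the sequence (\ref{eq:les}) for $M$ reads
\[
0\to E^0(M;\rho)\stackrel{\delta}{\to}V\stackrel{\varphi}{\to}W\to E^1(M;\rho)\to0 .
\]
By Theorem~\ref{thm:end}, $E^n(X;\rho)=\widehat\Lambda^nW/\Lambda^n(\varphi V)$, and $E^{n-1}(X;\rho)$ is spanned by the classes $u$ with
\[
\delta u=\delta s\wedge v_2\wedge\ldots\wedge v_n,\qquad s\in E^0(M;\rho),\quad v_j\in V .
\]

\noindent{\bf Claim:} If $y\in W$ is a lift of $\lambda s\in E^1(M;\rho)$, then $\lambda u$ is the class of $y\wedge\varphi v_2\wedge\ldots\wedge\varphi v_n$.

\medskip
We compute on $M^n$, where end cohomology is the cohomology of differential forms modulo compactly supported forms. Represent $\lambda$ and $y$ by closed forms, the $v_j$ by closed forms with compact support, and $s$ by a section such that $ds$ has compact support. The class $u$ is obtained by averaging $s\times v_2\times\ldots\times v_n$ over $S_n$. The pull-back of $\lambda$ is the invariant form $\sum_j{\rm pr}_j^*\lambda$, so multiplication by it commutes with averaging. The product is
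\[
\lambda s\times v_2\times\ldots\times v_n+\sum_{j\geq2}\pm\, s\times v_2\times\ldots\times(\lambda\wedge v_j)\times\ldots\times v_n .
\]
As $H^2_c(M;\rho)=0$, we can write $\lambda\wedge v_j=db_j$ with $b_j$ compactly supported. Up to an exact form, the $j$-th summand is $\pm\, ds\times v_2\times\ldots\times b_j\times\ldots\times v_n$, which has compact support. So these summands vanish in end cohomology. Finally, $\lambda s-y$ is the sum of an exact form and a compactly supported one, so $\lambda s$ may be replaced by $y$ in the first term. This proves the claim.

The element $y\wedge\varphi v_2\wedge\ldots\wedge\varphi v_n$ lies in $\Lambda^n(\varphi V)$ exactly when $y\in\varphi V$ or the $\varphi v_j$ are linearly dependent. This settles the case $r(\rho)<n-1$. In the other case it shows that $\lambda$ annihilates $\rho$ if and only if $\lambda s=0$ for all $s$.

The space $E^0(M;\rho)$ is spanned by the sections $s_U$ which are flat and non-zero on a region $U$ where $\rho$ is trivial, and zero on the other regions of that level. By (\ref{eq:supp}), $\lambda s_U=0$ if and only if $U^*\cap\supp\lambda=\emptyset$. The union of these sets $U^*$ is the complement of $\supp\rho$. \epf

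\begin{lem}\label{lem:rank}
If $\rho$ is trivial on exactly $b$ boundary circles of $C_m$, then $r(\rho)\geq-\chi(C_m)-b$. If $M$ has a non-planar end, then $r(\rho)=\infty$ for all $\rho$.
\end{lem}

\pf The map $H^1(C_m,\partial C_m;\rho)\to H^1(C_m;\rho)$ factors through $\varphi$. Its source has dimension at least $-\chi(C_m)$. Its kernel is a quotient of $H^0(\partial C_m;\rho)$, which has dimension $b$. For the second assertion, note that $-\chi(C_m)-b\geq-\chi(\widehat C_m)$, which tends to infinity. \epf

\begin{cor}\label{cor:order}
Let $M$ be of infinite type and $\lambda,\mu\in H^1(M;\C)$. Then $\supp\lambda\subset\supp\mu$ if and only if $\lambda$ annihilates every character $\rho\neq1,w$ that is annihilated by $\mu$.
\end{cor}

\pf The condition is necessary by Theorem~\ref{thm:ann}. Suppose that $e\in\supp\lambda\setminus\supp\mu$. Choose a region $U$ containing $e$, of level $m$ so large that $\mu$ vanishes on $U$ and $\chi(C_m)\leq-n-1$. Let $\nu=\nu_{\{U\}}$ and $\rho=\exp\nu$.

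If $C_m$ has at least three boundary circles, Lemma~\ref{lem:supp}(a) shows that $\nu$ is non-zero on each of them other than $\partial U$. If it has at most two, then $\chi(\widehat C_m)<0$, so $H^1(\widehat C_m;\C)\neq0$ and again $\nu\neq0$. In both cases $\rho\neq1,w$, and $\rho$ is trivial on at most two boundary circles. Hence $r(\rho)\geq n-1$. The set $\supp\rho=\supp\nu$ contains $\supp\mu$ and does not contain $e$. So $\mu$ annihilates $\rho$ and $\lambda$ does not. \epf

\subsection{Fundamental group at infinity of $SP^2(M)$}

For $n=2$ there are local systems near infinity which do not extend to $X$, and we use the fundamental group instead. We refer to \cite{Serre} for groups acting on trees.

Let $X_m=SP^2(M)\setminus SP^2(C_m)$. For a region $U$ of level $m$ and a point $x\in U$, define $j_U:M\to X_m$ by $j_U(y)=x+y$. Its homotopy class does not depend on $x$, and its composition with $X_m\subset X$ induces the identity of $H_1(M)$. Let $B_U\subset G_U\subset\pi_1(X_m)$ be the images of $\pi_1(U)$ and $\pi_1(M)$ under $j_U$. This pair of subgroups is defined up to conjugation.

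Let $U_1,\ldots,U_k$ be the regions of level $m$. The open sets $Y_i=U_i+M$ cover $X_m$. We have $Y_i\cap Y_j\cong U_i\times U_j$ for $i\neq j$, and triple intersections are empty. The set $Y_i$ is the union of $SP^2(U_i)$ and $U_i\times(M\setminus U_i)$. Thicken the second piece along a collar of $\partial U_i$, so that the overlap has the homotopy type of $U_i\times S^1$. Since $\pi_1(SP^2(U_i))=H_1(U_i)$, van Kampen's theorem gives
\begin{equation}\label{eq:vk}
\pi_1(Y_i)=\big(H_1(U_i)\times\pi_1(M\setminus U_i)\big)/\sim ,
\end{equation}
where the only new relation identifies the classes of $\partial U_i$ in the two factors. In particular $j_{U_i}$ maps $\pi_1(M)$ onto $\pi_1(Y_i)$ and identifies $H_1(M)$ with $H_1(Y_i)$.

\begin{prop}\label{prop:betti}
If $M$ is of finite type with $k$ ends, then for each field $F$
\[
\dim E^1(SP^2(M);F)=b_1(M)+(k-1)\dim H^1(\widehat C_m;F)+\tbinom{k-1}{2}.
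\]
\end{prop}

\pf The groups $H^1(X_m;F)$ do not change with $m$. The nerve of the cover $\{Y_i\}$ is the complete graph on $k$ vertices, which contributes $\binom{k-1}{2}$. By Mayer--Vietoris, the remaining part consists of the tuples $(\psi_1,\ldots,\psi_k)$ of classes in $H^1(M;F)$ such that $\psi_i-\psi_j$ vanishes on $U_i$ and on $U_j$ for all $i,j$. This means that $\psi_1$ is arbitrary and $\psi_i-\psi_1\in H^1(\widehat C_m;F)$. \epf

\begin{prop}\label{prop:tree}
Assume that $\chi(C_m)\leq-2$ for all $m$.
\begin{itemize}
\item[{\rm(a)}] The group $\pi_1(X_m)$ acts on a tree with Abelian edge stabilizers. There is one orbit of vertices for each region $U$ of level $m$, with stabilizer $G_U$. The group $G_U$ is non-Abelian and $B_U$ is central in it.
\item[{\rm(b)}] If $z\neq1$ has a non-Abelian centralizer in $\pi_1(X_m)$, then, after a conjugation, $z\in B_U$ and the centralizer is $G_U$ for some $U$.
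\item[{\rm(c)}] If $U\subset U'$ have levels $m\geq m'$, the inclusion $X_m\subset X_{m'}$ maps $G_U$ onto $G_{U'}$ and maps $B_U$ to a non-trivial subgroup.
\end{itemize}
\end{prop}

\pf (a) Put $B_i=H_1(U_i)$. The class of $\partial U_i$ has infinite order in $B_i$. The group $\pi_1(U_i)\times\pi_1(U_j)$ of $Y_i\cap Y_j$ has its first factor abelianized in $\pi_1(Y_i)$ and its second factor abelianized in $\pi_1(Y_j)$. So van Kampen's presentation of $\pi_1(X_m)$ defines the same group if we replace each edge group by $B_i\times B_j$ and each vertex group by the quotient $G_i$ of (\ref{eq:vk}) in which all $\pi_1(U_j)$ are abelianized.

The image of $B_i$ is central in $G_i$. The quotient $Q_i$ by this image is described as follows. Attach a disc to $C_m$ along $\partial U_i$, obtaining a surface $F_i$ with $\chi(F_i)<0$. Then $Q_i$ is $\pi_1(F_i)$ amalgamated with the groups $B_j$, $j\neq i$, along the boundary subgroups. The tree of this amalgam is bipartite, with surface vertices and Abelian vertices.

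\medskip\noindent{\bf Claim:} A non-trivial element of $Q_i$ fixes at most one Abelian vertex. Its centralizer is the stabilizer of such a vertex or is cyclic.

\medskip
The surface $F_i$ is hyperbolic. Therefore $\pi_1(F_i)$ is non-Abelian, its non-trivial elements have cyclic centralizers, and different edges at a surface vertex have stabilizers with trivial intersection. The last fact gives the first assertion. If the element fixes an Abelian vertex, so does its centralizer. If it fixes only a surface vertex, its centralizer lies in a surface group. If it fixes no vertex, its centralizer acts faithfully by translations on its axis. The claim follows.

If $k\geq2$, then $\partial U_i$ has infinite order in $H_1(M\setminus U_i)$. So $B_i$ injects into $H_1(M)$, and hence into $G_i$. Since $B_j$ injects into $Q_i$, the edge group $B_i\times B_j$ injects into $G_i$. If $k=1$ there are no edges. Thus $\pi_1(X_m)$ is the fundamental group of a graph of groups, $G_i=G_{U_i}$, and (a) holds for its Bass--Serre tree.

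(b) Write $B_v\subset G_v$ for the groups at a vertex $v$ of this tree. By the claim, the stabilizers of two different edges at $v$ intersect in $B_v$. For adjacent vertices, $B_v\cap B_{v'}=1$. So $z$ does not fix any path with three edges.

If $z$ had an axis, its centralizer would act faithfully on it by translations and would be cyclic. Hence $z$ fixes a subtree of diameter at most two. The centralizer fixes the center of this subtree and, there being no inversions, lies in some $G_v$. If $z\notin B_v$, the claim shows that the centralizer is contained in an edge stabilizer or in a central extension of a cyclic group. Both are Abelian, so $z\in B_v$.

(c) The first assertion holds because $j_U$ becomes $j_{U'}$ in $X_{m'}$. For the second it is enough that some loop in $U$ is non-zero in $H_1(M)$. By Lemma~\ref{lem:supp}(a),(b) this is so unless $M$ has only one end and that end is planar. In that case (\ref{eq:vk}) is the fundamental group of a circle bundle over the aspherical surface $\widehat C_{m'}$, and $\partial U$ represents the fiber, which has infinite order. \epf

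\subsection{An auxiliary result}

Let $\mathcal P(M)=\{\supp\lambda\mid\lambda\in H^1(M;\C)\}$, ordered by inclusion. By Lemma~\ref{lem:supp} it contains the empty set, all closed sets with at least two points, and $\{e\}$ for each non-planar end $e$. Other one-point sets may be missing.

\begin{prop}\label{prop:poset}
If $M$ and $N$ are of infinite type, each isomorphism of posets $\Theta:\mathcal P(M)\to\mathcal P(N)$ is induced by a homeomorphism $h:\Ends(M)\to\Ends(N)$.
\end{prop}

\pf A surface of infinite type with finitely many ends has a non-planar end. So $\mathcal P(M)$ has two elements if $M$ has one end, three or four if $M$ has two ends, and at least five otherwise. In the first two cases the assertion is clear. Assume that both surfaces have at least three ends.

Let $S\in\mathcal P(M)$ be non-empty. Every closed set containing $S$ belongs to $\mathcal P(M)$, and the minimal ones properly containing $S$ are the sets $S\cup\{e\}$. Hence the formula $\Theta(S\cup\{e\})=\Theta(S)\cup\{h_S(e)\}$ defines a bijection
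\[
h_S:\Ends(M)\setminus S\longrightarrow\Ends(N)\setminus\Theta(S).
\]
Since $\Theta$ preserves the order, $\Theta(T)=\Theta(S)\cup h_S(T\setminus S)$ for every closed $T\supset S$. It follows that $h_S$ is a homeomorphism and that $h_T$ is a restriction of $h_S$. Thus $h_S$ and $h_{S'}$ agree on their common domain, where both equal $h_{S\cup S'}$. The domains cover $\Ends(M)$, so the $h_S$ glue to a continuous map $h$. The same construction for $\Theta^{-1}$ gives its inverse. As $h$ maps the complement of $S$ onto the complement of $\Theta(S)$, we get $h(S)=\Theta(S)$. \epf

\section{Applications}

\subsection{Recognition of a surface}

We use the classification theorem of Ker\'ekj\'art\'o and Richards \cite{Ric}. Two open surfaces are homeomorphic if and only if they have the same genus and orientability class, and their spaces of ends are related by a homeomorphism which matches the non-planar ends and also matches the non-orientable ends. There are four orientability classes. A surface is either orientable, or it has a non-orientable end, or else it is {\em even} or {\em odd} according to the parity of the number of crosscaps of $\widehat C_m$ for large $m$.

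\begin{prop}\label{prop:rec}
Let $M,N$ be open surfaces and $\Phi:H_1(M)\to H_1(N)$ an isomorphism with $w_N\Phi=w_M$. Suppose that a homeomorphism $h:\Ends(M)\to\Ends(N)$ satisfies
\begin{equation}\label{eq:h}
h(\supp(\lambda\Phi))=\supp\lambda
\end{equation}
for all $\lambda\in H^1(N;\C)$ and for $\lambda=w_N$. Then $M\cong N$.
\end{prop}

\pf The map $h$ matches the non-orientable ends by assumption, and the non-planar ends by Lemma~\ref{lem:supp}(b). The two surfaces are simultaneously orientable or not. The dimension of $A_\emptyset$ is $2g$ for orientable genus $g$ and $g-1$ for $g$ crosscaps, where $g=\infty$ is allowed. So the genera agree.

It remains to compare even and odd surfaces. For a closed surface with $g$ crosscaps, $w$ takes the value $g\bmod2$ on the non-zero torsion element of $H_1$. So $w$ lifts to an integral class exactly when $g$ is even. Applying this to $\widehat C_m$, we see that a non-orientable surface with orientable ends is even if and only if $w$ is the reduction of an integral class with empty support. This condition is preserved by $\Phi$. \epf

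\subsection{Homotopy type at infinity}

\begin{defin}
A {\em map at infinity} from a manifold $Y$ to a manifold $Y'$ is a proper map $Z\to Y'$, defined on a closed subset $Z\subset Y$ with relatively compact complement. Two such maps are homotopic if they become properly homotopic on a smaller set of this kind. A map at infinity with a homotopy inverse is an {\em equivalence at infinity}. If one exists, $Y$ and $Y'$ have the same {\em homotopy type at infinity}.
\end{defin}

See \cite{HR} for the general theory. A proper homotopy equivalence is an equivalence at infinity. A homotopy equivalence between the boundaries of two compact manifolds gives an equivalence at infinity between their interiors. An equivalence at infinity $f$ induces isomorphisms $E^*(Y';L)\to E^*(Y;f^*L)$ which preserve cup products and Steenrod squares.

\begin{theo}\label{thm:main}
Let $M$ and $N$ be open surfaces and $n,n'\geq2$. The manifolds $SP^n(M)$ and $SP^{n'}(N)$ have the same homotopy type at infinity if and only if $n=n'$ and $M$ is homeomorphic to $N$.
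\end{theo}

\pf Let $f$ be an equivalence at infinity from $X=SP^n(M)$ to $X'=SP^{n'}(N)$. By (\ref{eq:top}) below, $2n-1$ is the top degree of $E^*(X;\F)$, so $n=n'$. We have to show that $M\cong N$, the converse being obvious.

\medskip\noindent{\bf Case 1: $n\geq3$.}
By (\ref{eq:van}) below and (\ref{eq:les}), $E^1(X;A)=H^1(M;A)$ for every Abelian group $A$, and likewise for $X'$. The isomorphism $f^*$ is natural in $A$, so it has the form $\lambda\mapsto\lambda\Phi$ for an isomorphism $\Phi:H_1(M)\to H_1(N)$. Proposition~\ref{prop:wu}(a) with $i=1$ gives $w_N\Phi=w_M$.

Suppose first that the surfaces are of finite type. The Wu class $v_2(X')$ is a sum of products $\sum\alpha_i\beta_i$ of classes of degree one. By Proposition~\ref{prop:wu}(a), $v_2(X)=\sum(\alpha_i\Phi)(\beta_i\Phi)$. Proposition~\ref{prop:torus} now shows that $\Phi$ preserves the mod $2$ intersection form. The rank of this form is twice the genus for an orientable surface, and the number of crosscaps otherwise. Together with $b_1$ and orientability it determines the surface.

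Suppose now that the surfaces are of infinite type. For $\rho\in H^1(N;\C^*)$, the local system $f^*\rho$ is isomorphic to $\rho\Phi$ outside a compact set. Hence $\lambda$ annihilates $\rho$ if and only if $\lambda\Phi$ annihilates $\rho\Phi$. By Corollary~\ref{cor:order}, the rule $\supp(\lambda\Phi)\mapsto\supp\lambda$ is a well defined isomorphism $\mathcal P(M)\to\mathcal P(N)$. Proposition~\ref{prop:poset} gives a homeomorphism $h$ satisfying (\ref{eq:h}) for all complex classes. It matches the non-planar ends by Lemma~\ref{lem:supp}(b).

We still need (\ref{eq:h}) for $w_N$. If all ends are planar, both sides are empty. Otherwise choose a non-zero class $\nu\in H^1(N;\R)$ with empty support and put $\rho=w_N\exp\nu$. Then $\rho\neq1,w_N$, and the supports of $\rho$ and $\rho\Phi$ are $\supp w_N$ and $\supp w_M$. By Lemma~\ref{lem:rank} and Theorem~\ref{thm:ann},
\[
\supp\lambda\subset\supp w_N\iff\supp(\lambda\Phi)\subset\supp w_M
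\]
for all complex $\lambda$. A non-orientable end is non-planar, so it is the support of a complex class. Hence $h(\supp w_M)=\supp w_N$, and Proposition~\ref{prop:rec} applies.

\medskip\noindent{\bf Case 2: $n=2$ and $3\leq b_1(M),b_1(N)\leq\infty$.}
We may assume that all members of both exhaustions have Euler characteristic at most $-2$. Let $g$ be a homotopy inverse of $f$. The sets $SP^2(C_m)$ are cofinal among the compact subsets of $X$. After passing to subsequences we therefore have maps
\[
f:X_m\to X'_m,\qquad g:X'_{m+1}\to X_m
\]
such that $gf:X_{m+1}\to X_m$ and $fg:X'_{m+1}\to X'_m$ are homotopic to the inclusions.

Let $U$ be a region of $M$ of level $m\geq2$. Proposition~\ref{prop:tree}(c), applied to $gf$, shows that $f_*G_U$ is non-Abelian and that its central subgroup $f_*B_U$ is non-trivial. By Proposition~\ref{prop:tree}(b), $f_*G_U$ fixes a vertex of the tree of $\pi_1(X'_m)$. This vertex is unique because edge stabilizers are Abelian. So there is a unique region $\sigma U$ of $N$ of level $m$ such that $f_*G_U$ is conjugate into $G_{\sigma U}$. Applying (b) to each non-trivial element of $f_*B_U$, we see that the same conjugation takes $f_*B_U$ into $B_{\sigma U}$.

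In the same way $g$ assigns a region $\tau U'$ of $M$ of level $m$ to each region $U'$ of $N$ of level $m+1$. By uniqueness, $\tau\sigma$ and $\sigma\tau$ send a region to the region of the preceding level which contains it. Hence $\sigma$ induces a homeomorphism $h:\Ends(M)\to\Ends(N)$, whose inverse is induced by $\tau$.

Fix an end $e$ of $M$. Let $s_m:H_1(M)\to H_1(X_m)$ be induced by $j_U$, where $U$ is the region of level $m$ containing $e$. Define $s'_m:H_1(N)\to H_1(X'_m)$ in the same way using $h(e)$. These maps are compatible with the inclusions, and they are right inverses of the maps to $H_1(X)=H_1(M)$ and $H_1(X')=H_1(N)$. The image of $f_*s_m$ lies in the image of $s'_m$, and similarly for $g$. Therefore
\[
f_*s_m=s'_m\Phi,\qquad g_*s'_{m+1}=s_m\Psi
\]
for homomorphisms $\Phi:H_1(M)\to H_1(N)$ and $\Psi:H_1(N)\to H_1(M)$ independent of $m$. They are mutually inverse, since $gf$ and $fg$ are homotopic to the inclusions.

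Now let $U$ be any region of level $m$ and $\gamma$ a loop in $U$. The loop $x+\gamma$ stays in $X_m$ as $x$ moves anywhere in $M$. So $s_m[\gamma]=[j_U\gamma]$, and this class comes from $B_U$. It follows that $\Phi$ carries the image of $H_1(U)$ into the image of $H_1(\sigma U)$. Likewise $\Psi$ carries the image of $H_1(U')$ into that of $H_1(\tau U')$. This proves (\ref{eq:h}) for classes with arbitrary coefficients. Finally, by Proposition~\ref{prop:wu}(b), for $a\in H_1(M)$ and large $m$,
\[
w_N(\Phi a)=\langle v_1(X'),f_*s_ma\rangle=\langle v_1(X),s_ma\rangle=w_M(a).
\]
So Proposition~\ref{prop:rec} applies again.

\medskip\noindent{\bf Case 3: $n=2$ and, say, $b_1(M)\leq2$.}
By (\ref{eq:van}), $H^1(N;\Q)$ injects into $E^1(X';\Q)\cong E^1(X;\Q)$, so $N$ is of finite type too. By Proposition~\ref{prop:wu}(a) with $u=0$, the surfaces are simultaneously orientable or not. We compare the dimensions given by Proposition~\ref{prop:betti}.

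For a surface with $g\geq1$ crosscaps and $k$ ends, the dimension over $\F$ is $gk+\binom k2$, and the dimension over $\Q$ is smaller by $k-1$. These two numbers determine $k$ and $g$.

For $M_{g,k}$ the dimension is $2gk+\binom k2$. The orientable surfaces with $b_1\leq2$ are $M_{0,1},M_{0,2},M_{1,1},M_{0,3}$, and they give $0,1,2,3$. All the others give at least $4$. Hence $N\cong M$. \epf

\subsection{Questions (A) and (B)}

\begin{cor}\label{cor:AB}
For arbitrary surfaces $M,N$ and each $n\geq2$ the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $M$ and $N$ are homeomorphic,
\item[{\rm(b)}] $SP^n(M)$ and $SP^n(N)$ are homeomorphic,
\item[{\rm(c)}] $SP^n(M)$ and $SP^n(N)$ are properly homotopy equivalent.
\end{itemize}
\end{cor}

\pf Only (c)$\Rightarrow$(a) needs an argument. Under (c) the surfaces are both closed or both open. A closed surface is determined by $H_1(M)=H_1(SP^n(M))$. For open surfaces apply Theorem~\ref{thm:main}. \epf

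So the answer to (A) is that $SP^n(M)$ determines $M$ completely, and the answer to (B) is negative. The question of \cite{CG} on surfaces of infinite type has an affirmative answer.

If $M$ is the interior of a compact surface $C$ with non-empty boundary, then $SP^n(M)$ is the interior of the compact manifold $SP^n(C)$. The end space $e(SP^n(M))$ of \cite{BGZ2}, the homotopy limit of the complements of compact sets, then has the homotopy type of $\partial SP^n(C)$. Theorem~\ref{thm:main} gives the following statement, which contains \cite[Conjecture~3]{Gug16}.

\begin{cor}
For each $n\geq2$, a compact connected surface $C$ with non-empty boundary is determined up to homeomorphism by the homotopy type of $\partial SP^n(C)$.
\end{cor}

\begin{rem}
Theorem~\ref{thm:main} is false for $n=1$, since all surfaces $M_{g,1}$ agree near infinity. Corollary~\ref{cor:AB} is false for ordinary homotopy equivalences.

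It is also false for surfaces with non-compact boundary, because the closed half-plane and the closed strip have homeomorphic symmetric squares. To see this, describe $z_1+z_2\in SP^2(\C)$ by the midpoint, with imaginary part $t$, and by the half-difference $d\in\C/\{\pm1\}$. Let $p(u,v)=\max\{|v|,-u\}$. Identify $\C/\{\pm1\}$ with $\R^2$ by sending each line ${\rm Im}\,d=c\geq0$ onto the curve $p=c$, by arc length from $(-c,0)$. The two symmetric squares become $\R\times\{p\leq t\}$ and $\R\times\{p+|t|\leq1\}$. The second factors are closed unbounded convex bodies in $\R^3$ containing no line, so both are homeomorphic to a closed half-space.
\end{rem}

In infinite type our proof uses the whole system of complements of compact sets. We do not know whether its homotopy limit suffices.

\medskip\noindent{\bf Question:} Is a surface $M$ of infinite type determined by the homotopy type of the single space $e(SP^n(M))$?

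\section{Appendix}

\subsection{Homology and Wu classes of symmetric products}\label{sec:app}

Let $n\geq2$ and $X=SP^n(M)$. It is classical that the map $y\mapsto(n-1)x+y$ identifies $\pi_1(X)$ with $H_1(M)$, see for example \cite{KT}. If $M'$ is the complement of $n-j$ disjoint closed discs in $M$, then putting one point in the interior of each disc gives an open embedding
\begin{equation}\label{eq:open}
SP^j(M')\times\R^{2(n-j)}\hookrightarrow X .
\end{equation}
The case $j=1$ shows that the orientation character of $X$ is $w_M$.

From now on $M$ is open. By a theorem of Ong \cite{Ong}, the $n$-th symmetric product of a wedge of $s$ circles is homotopy equivalent to the $n$-skeleton of the torus $(S^1)^s$ with its product cell structure. So in finite type $H^2(X;\F)$ is spanned by products of classes of degree one. In general $X$ is an increasing union of such spaces, and its homology with any local coefficients vanishes above degree $n$. Poincar\'e duality and (\ref{eq:les}) give
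\begin{gather}
H^p_c(X;A)=0\quad\text{for }p<n\text{ and every Abelian group }A,\label{eq:van}\\
\delta:E^{2n-1}(X;\F)\stackrel{\cong}{\to}H^{2n}_c(X;\F)=\F,\qquad E^p(X;\F)=0\quad\text{for }p\geq2n.\label{eq:top}
\end{gather}

For a connected manifold $Y$ of dimension $d$, the Wu class $v_i(Y)\in H^i(Y;\F)$ is defined, through Poincar\'e duality, by the condition $Sq^iz=v_iz$ for all $z\in H_c^{d-i}(Y;\F)$. Wu classes restrict to the Wu classes of open subsets and are unchanged by multiplication of $Y$ by $\R$. The class $v_1$ is the orientation character.

\begin{prop}\label{prop:wu}
Let $f$ be an equivalence at infinity from $X=SP^n(M)$ to $X'=SP^n(N)$.
\begin{itemize}
\item[{\rm(a)}] If $i<n$ and $f^*v_i(X')\in E^i(X;\F)$ is the restriction of a class $u\in H^i(X;\F)$, then $u=v_i(X)$.
\item[{\rm(b)}] If $n=2$ and $m$ is large, then $f^*v_1(X')$ and $v_1(X)$ agree on the loops $j_U\gamma$, for all regions $U$ of level $m$ and all loops $\gamma$ in $M$.
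\end{itemize}
\end{prop}

\pf The map $\delta$ commutes with Steenrod squares and with multiplication by $H^*(X;\F)$. So (\ref{eq:top}) gives $Sq^iy=v_i(X)y$ for all $y\in E^{2n-1-i}(X;\F)$. The same holds for $X'$. Hence $\psi=f^*v_i(X')-v_i(X)$ satisfies $\psi y=0$ for all such $y$.

(a) Since $2n-i>n$, the map $\delta:E^{2n-1-i}(X;\F)\to H_c^{2n-i}(X;\F)$ is onto. So $u-v_i(X)$ pairs trivially with $H_c^{2n-i}(X;\F)$, and it is zero by duality.

(b) Take $m$ so that $\psi$ is defined on $X_m$, and let $\ell$ be a proper ray in $U$. The half-cylinder $\ell+\gamma$ lies in $X_m$ and is a locally finite $2$-cycle outside a compact set. Let $y\in E^2(X;\F)$ be its Poincar\'e dual. Then $\psi y$ is dual to the cap product of $\psi$ with the half-cylinder, which is $\psi(j_U\gamma)$ times a proper ray. A proper ray is dual to the generator of $E^3(X;\F)$, because $\delta$ sends its dual class to the dual of a point. Thus $\psi(j_U\gamma)=0$. \epf

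The last statement is a form of the computations of Stiefel--Whitney classes in \cite{Gug16} \cite{CG}, and we include a direct proof. For closed curves $a,b$ in $M$, let $T_{a,b}\in H_2(X;\F)$ be the class of the torus $a(s)+b(t)+(n-2)x$. For classes $\alpha,\beta$ of degree one we have $\langle\alpha\beta,T_{a,b}\rangle=\alpha(a)\beta(b)+\alpha(b)\beta(a)$.

\begin{prop}\label{prop:torus}
If $a\cdot b$ denotes the mod $2$ intersection number, then
\[
\langle v_2(X),T_{a,b}\rangle=a\cdot b+w(a)w(b).
\]
\end{prop}

\pf By (\ref{eq:open}) with $j=2$ and discs missing $a$ and $b$, we may assume that $n=2$. The left-hand side is then the self-intersection number of the torus $a+b$. Choose copies $a',b'$ of the curves so that all four are in general position. The tori $a+b$ and $a'+b'$ meet at the divisors $x+y$ with $x\in a\cap a'$, $y\in b\cap b'$, and at those with $x\in a\cap b'$, $y\in b\cap a'$. Here $x\neq y$, so the intersections are transverse. Their number is $(a\cdot a)(b\cdot b)+(a\cdot b)^2$ modulo $2$, and $a\cdot a=w(a)$. \epf

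\end{document}
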